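# The link diagram module: τ-tilting, self-duality, and the tilting conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schiffler and Whiting constructed a self-dual tilting module for two-bridge links with two twists. Bazier-Matte and Schiffler conjectured a generalization to all prime link diagrams, and later proved its cluster-theoretic half. We settle the module-theoretic half. For every prime diagram, the link diagram module $T$ is τ-tilting over the Jacobian algebra $B$. It is tilting over $\bar B=B/\operatorname{Ann}T$, and $\operatorname{End}_BT\cong\bar B^{\rm op}$ has the conjectured quiver. However, $T$ need not be tilting over $B$. For standard two-bridge diagrams it is tilting exactly when there are at most two twists.

## 1. Introduction

### Setting

Let $K$ be a *prime* link diagram on $S^2$ with $n\ge2$ crossings. This means that $K$ is connected, has no curls, and no two distinct segments border the same two regions. It has $2n$ segments and $n+2$ regions, which we colour in checkerboard fashion.

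The quiver $Q$ has a vertex for each segment and an arrow for each corner, oriented clockwise around the crossing. Each arrow $\alpha\colon s\alpha\to h\alpha$ lies on two faces of $Q\subset S^2$: a *crossing cycle* of length 4 on its right and a *region cycle* on its left. Write these cycles as $\alpha p_\alpha$ and $\alpha q_\alpha$. Paths compose from left to right, and modules are right modules.

Over a field $\Bbbk$, the completed Jacobian algebra of $K$ is
$$B=\widehat{\Bbbk Q}\big/\overline{(p_\alpha-q_\alpha:\alpha\in Q_1)}.$$
Let $J$ be its radical, and let $Q_{\rm red}$ be $Q$ with its 2-cycles removed. For each segment $i$, Bazier-Matte and Schiffler [BS1] defined a finite-dimensional $B$-module $T(i)$, recalled in §2, whose submodules correspond to Kauffman states. Put
$$T=\bigoplus_iT(i),\qquad \bar B=B/\operatorname{Ann}T .$$

### Previous results

Schiffler and Whiting [SW] treated the two-bridge links $[a_1,a_2]$. They worked over a quotient $A$ of $B$ and used the $T(i)$ with $i$ on one fixed region. They completed the sum of these to a tilting and τ-tilting $A$-module with endomorphism algebra $A^{\rm op}\cong A$, and obtained a cluster automorphism of order two.

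Citing this as evidence, [BS1, §1] conjectured the following for every prime diagram.

- **(a)** $T$ is a tilting $B$-module.
- **(b)** The Gabriel quiver of $\operatorname{End}_BT$ is $Q_{\rm red}^{\rm op}$.
- **(c)** The $T(i)$ correspond to a cluster.
- **(d)** A cluster automorphism of order two sends the initial cluster to this cluster.

Parts (c) and (d) were proved in [BS2], where the correspondence is an equality of $F$-polynomials. That paper also proves $\dim T(i)_j=\dim T(j)_i$. Independently, [MMSV] showed that the relevant polynomials are cluster $F$-polynomials. The construction of $T(i)$ and its submodule lattice was extended to other planar graphs in [CFLM]. To my knowledge, (a), (b) and even the rigidity of $T$ have remained open.

### New results

Since $B$ can be infinite-dimensional, we call a module $M$ *τ-rigid* if it has a presentation $P'\to P\to M\to0$ by finitely generated projectives such that $\operatorname{Hom}(P,M)\to\operatorname{Hom}(P',M)$ is onto. This implies $\operatorname{Ext}^1(M,M)=0$. Over a finite-dimensional algebra it is equivalent to $\operatorname{Hom}(M,\tau M)=0$ [AIR, Prop. 2.4]. A τ-rigid module is *τ-tilting* if it has $|Q_0|$ non-isomorphic indecomposable summands.

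**Theorem A.** *Let $K$ be any prime diagram.*

1. *$T$ is a τ-tilting $B$-module and a tilting $\bar B$-module.*
2. *There is an explicit isomorphism $\bar B^{\rm op}\cong\operatorname{End}_BT$ sending $e_i$ to the projection onto $T(i)$.*
3. *The functor $\Phi=\mathbf R\!\operatorname{Hom}_{\bar B}(-,T)$ is a duality of $K^b(\operatorname{proj}\bar B)$ with $\Phi^2\cong\mathrm{id}$. It exchanges $e_i\bar B$ and $T(i)$.*
4. *$\operatorname{Ann}T\subseteq J^2$, and the Gabriel quiver of $\operatorname{End}_BT$ is $Q_{\rm red}^{\rm op}$. Thus conjecture (b) is true.*

**Theorem B.** *Conjecture (a) is false. More precisely:*

1. *$T$ is a tilting $B$-module if and only if $B=\bar B$.*
2. *For the standard two-bridge diagram $[a_1,\dots,a_r]$, with all $a_l\geq 1$ and $a_1,a_r\ge2$, this holds if and only if $r\le2$.*
3. *For a pretzel diagram with four columns of at least two crossings each, $B$ is infinite-dimensional, so $B\ne\bar B$.*

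Theorem A extends the tilting and endomorphism statements of [SW] from a two-parameter family to all prime diagrams and all $T(i)$. Theorem B shows that passing to $\bar B$ is necessary, already for the Whitehead link $[2,1,2]$ and the knot $6_2=[3,1,2]$.

The main idea is that $T$ carries a second action of $B$, commuting with the first. The proofs use no mutations and do not depend on [BS2].

## 2. States and modules

We use two consequences of primeness.

- The four regions at a crossing are distinct. Adjacent ones have different colours, and if two opposite ones coincided, that region would share two segments with a neighbour.
- Two arrows joining the same two vertices lie in one region, which is then a bigon. So $Q$ has no parallel arrows, and its 2-cycles are the bigons.

The quiver $Q$ has no loops and is strongly connected.

The relations make the four face cycles based at a vertex $a$ equal in $B$. Call this element $t_a$, and put $t=\sum_a t_a$. Then $t$ is central, because $t\alpha=\alpha p_\alpha\alpha=\alpha t$.

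We treat Kauffman states as cochains, as in the theory of height functions and in [CFLM]. Functions on arrows are extended additively to paths. For $f\colon Q_0\to\mathbb Z$ put $\delta f(\alpha)=f(h\alpha)-f(s\alpha)$.

Fix a segment $i$. The two regions it borders are the *regions at $i$*, and $Z_i$ is the set of all their segments. An *$i$-weight* is a function $w\colon Q_1\to\mathbb Z$ with sum 0 on the two regions at $i$ and sum 1 on every other face of $Q$.

Such weights exist. Indeed, the faces form a connected bipartite graph with prescribed total $n$ on each side, so one can solve the equations along a spanning tree. Two $i$-weights differ by some $\delta f$, since $H^1(S^2)=0$.

**Lemma 2.1.** *Let $w$ be an $i$-weight and $c$ a simple oriented cycle of $Q$. Either $c$ is a region cycle, or $w(c)\ge1+\varepsilon$, where $\varepsilon$ is the number of regions at $i$ in the disc to the right of $c$. Hence every closed path has weight $\ge0$, and one of weight 0 uses only arrows of the regions at $i$.*

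*Proof.* Suppose the closed disc contains $x$ crossing faces and $y$ region faces. Let $\ell$ be the number of vertices where $c$ changes region. These are exactly the vertices lying on just one crossing face of the disc.

The disc therefore has $4x$ arrows and $2x+\ell/2$ vertices. Euler's formula gives $x-y=\ell/2-1$, so
$$w(c)=x-(y-\varepsilon)=\ell/2-1+\varepsilon .$$
If $\ell=0$, then $c$ is a region cycle. Primeness excludes $\ell=2$. Otherwise $\ell\ge4$. The last assertion follows by decomposing a closed path into simple cycles. ∎

Let $f(a)$ be the least $w$-weight of a path from $a$ to $i$, and put $w_i=w+\delta f$. Then $w_i\ge0$, and

> every vertex has a path to $i$ of $w_i$-weight 0.

The values of $w_i$ are 0 and 1, and we call the arrows of weight 1 *marked*. Let $D(i,a)$ be the least $w_i$-weight of a path from $i$ to $a$. By Lemma 2.1, $D(i,a)=0$ if and only if $a\in Z_i$. Define
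$$T(i)_a=\Bbbk[t]/(t^{D(i,a)}),\qquad \alpha\text{ acts as multiplication by }t^{w_i(\alpha)}.$$

These maps are well defined, since $D(i,h\alpha)\le D(i,s\alpha)+w_i(\alpha)$. The relation $p_\alpha=q_\alpha$ holds because either both paths have the same weight or their endpoints lie in $Z_i$. Long paths avoiding $Z_i$ have large weight by Lemma 2.1, so all long paths act as zero. Thus $T(i)$ is a $B$-module, and $t\in B$ acts as the variable $t$.

This is the module of [BS1]. Indeed, $w_i$ is the maximal Kauffman state, since every vertex has an unmarked outgoing arrow. Dually, $w_i-\delta D(i,\cdot)$ is the minimal state. So $D(i,a)$ counts the transpositions at $a$ between these two states. In the bases $t^{D-1},\dots,t,1$, an arrow acts by the identity, a Jordan block, an inclusion or a projection, according as it is marked in neither state, both, only the maximal one, or only the minimal one. These are the matrices of [BS1, §§5–6].

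**Lemma 2.2.** *If $w_i(\alpha)=1$, then $h\alpha\notin Z_i$. In particular $T(i)\neq0$.*

*Proof.* The region of $\alpha$ is not a region at $i$, and $w_i(q_\alpha)=0$. If $h\alpha\in Z_i$, then $q_\alpha$ extends to a closed path $h\alpha\to s\alpha\to i\to h\alpha$ of weight 0. This contradicts Lemma 2.1. ∎

## 3. The second action

Write the crossing cycle of an arrow $\beta$ as $\beta\,\beta^+\beta^*\beta^-$, so that $\beta^*$ is opposite to $\beta$. Let $\mathbf 1_\gamma$ be the indicator function of an arrow $\gamma$.

**Proposition 3.1.** *We have $D(i,a)=D(a,i)$ for all vertices $i,a$. For all arrows $\alpha,\beta$,*
$$w_{h\beta}(\alpha)-w_{s\beta}(\alpha)=w_{h\alpha}(\beta)-w_{s\alpha}(\beta)+\mathbf 1_{\beta^-}(\alpha)-\mathbf 1_{\beta^+}(\alpha).\tag{1}$$

*Proof.* Let $\beta\colon i\to j$ lie in the region $R$. Then $\beta^-$ lies in the other region at $i$, and $\beta^+$ lies in the other region at $j$. So $w_i+\mathbf 1_{\beta^-}-\mathbf 1_{\beta^+}$ is a $j$-weight, and like $w_j$ it vanishes on the arrows of $R$. Hence there is a unique $u_\beta\colon Q_0\to\mathbb Z$ that vanishes on the segments of $R$ and satisfies
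$$w_j=w_i+\mathbf 1_{\beta^-}-\mathbf 1_{\beta^+}+\delta u_\beta.\tag{2}$$
We show that $u_\beta(a)=w_a(\beta)$, which turns (2) into (1).

*Step 1: two inequalities.* A simple path from $a$ to $j$ of $w_j$-weight 0 does not use $\beta^+$, which starts at $j$. A simple path from $i$ to $a$ of least $w_i$-weight does not use $\beta^-$, which ends at $i$. Evaluating (2) on these two paths, and using $D(j,i)=0$, gives
$$u_\beta(a)\ge0,\qquad D(j,a)\le D(i,a)+u_\beta(a).\tag{3}$$

*Step 2: for fixed $a$, the function $\beta\mapsto u_\beta(a)$ is an $a$-weight.*

First sum (2) over the arrows $\beta$ of a region $R$. Among the arrows not in $R$, the $\beta^+$ are those starting on $R$ and the $\beta^-$ are those ending on $R$. Hence $\delta\sum u_\beta=-\delta\chi_R$, where $\chi_R$ is the indicator function of the segments of $R$. Since $\sum u_\beta$ vanishes on those segments, $\sum u_\beta=1-\chi_R$, as required.

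Next sum (2) over a crossing cycle. This shows that $\sum u_\beta$ is constant, and we must see that the constant is 1. For $\beta\colon i\to j$, Lemma 2.2 shows that $w_i$ vanishes on $\beta^*,\beta^-,\beta$, so $w_i(\beta^+)=1$. It also shows that $w_j$ vanishes on $\beta^-,\beta,\beta^+$. Thus $\delta u_\beta(\beta^+)=0$ and $\delta u_\beta(\beta^-)=-1$. On the four vertices of the cycle, $u_\beta$ is therefore the indicator function of $s\beta^-$. So $\sum u_\beta=1$.

*Step 3.* Fix $a$. By Step 2 we can write $u_\beta(a)=w_a(\beta)+\delta\varphi(\beta)$ for all $\beta$, with $\varphi(a)=0$. Sum the first inequality in (3) along a path from a vertex $i$ to $a$ of $w_a$-weight 0. This gives $\varphi(i)\le0$. Sum the second along a path from $a$ to $i$ of least $w_a$-weight. This gives
$$D(i,a)\le D(a,i)+\varphi(i)\le D(a,i).$$
Exchanging $a$ and $i$ forces equality throughout. So $D$ is symmetric and $\varphi=0$. ∎

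The symmetry of $D$, first proved in [BS2], gives $T(i)_a=T(a)_i$. Let $\theta$ be the linear involution of $T$ that exchanges these two spaces for all $i,a$. Conjugating the action of $B$ by $\theta$ gives a *second action* of $B$ on $T$, with the same annihilator. In it, $e_i$ is the projection onto $T(i)$, and $\beta$ acts by
$$\rho_\beta\colon T(s\beta)\to T(h\beta),\qquad (\rho_\beta)_a=t^{w_a(\beta)}.$$

**Corollary 3.2.** *The two actions commute. Hence the second action gives an injective algebra map $\rho\colon\bar B^{\rm op}\to\operatorname{End}_BT$.*

*Proof.* The two composites $T(s\beta)_{s\alpha}\to T(h\beta)_{h\alpha}$ are powers of $t$, with exponents $w_{s\beta}(\alpha)+w_{h\alpha}(\beta)$ and $w_{s\alpha}(\beta)+w_{h\beta}(\alpha)$. By (1), these agree unless $\alpha=\beta^\pm$. In that case $h\alpha$ and $h\beta$ are joined by an arrow, so the target space is zero. ∎

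## 4. τ-rigidity

Let $\mu_j(a)$ be the number of $w_j$-marked arrows that start or end at $a$, and put
$$g_{ja}=\mu_j(a)-1+\delta_{ja},$$
where $\delta_{ja}$ is the Kronecker symbol. Compare the $g$-vectors in [MMSV]. There are $n$ marked arrows and $2n$ vertices, so
$$\sum_a g_{ja}=1.\tag{4}$$

The complex in the next proof is adapted from the resolutions of perfect matching modules in [ÇKP]. We do not need it to be exact.

**Lemma 4.1.** *There is a presentation $P'_j\to P_j\to T(j)\to0$ by finitely generated projectives with $[P_j]-[P_j']=\sum_a g_{ja}[e_aB]$.*

*Proof.* Marks refer to $w_j$. Let $U$ be the set of unmarked arrows outside the regions at $j$. Put
$$P^0=\bigoplus_{a\notin Z_j}e_aB,\qquad P^1=\bigoplus_{\alpha\in U}e_{h\alpha}B,\qquad P^2=\bigoplus_{\alpha\text{ marked}}e_{s\alpha}B,$$
with generators $x_a$, $y_\alpha$ and $z_\alpha$. Set $x_a=0$ for $a\in Z_j$, and $y_\alpha=0$ for $\alpha$ in a region at $j$. For an unmarked path $p=\alpha_1\cdots\alpha_m$ put $y(p)=\sum_l y_{\alpha_l}\alpha_{l+1}\cdots\alpha_m$. Define $P^2\to P^1\to P^0$ by
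$$z_\alpha\mapsto y(p_\alpha)-y(q_\alpha),\qquad y_\alpha\mapsto x_{s\alpha}\alpha-x_{h\alpha}.$$
Since $y(p)\mapsto x_{sp}\,p-x_{hp}$, the composite is zero.

Let $X$ be the cokernel of $P^1\to P^0$. The assignment $x_a\mapsto1$ defines a surjection $X\to T(j)$. For a marked arrow $\alpha$, we have $x_{s\alpha}\alpha=x_{h\alpha}p_\alpha\alpha=x_{h\alpha}t$ in $X$. Hence $x_{sp}\,p=x_{hp}\,t^{w_j(p)}$ for every path $p$. Taking $sp=j$ gives $x_at^{D(j,a)}=0$. So $\dim X/XJ^m\le\dim T(j)$ for all $m$. The finitely generated modules $XJ^m$ therefore stabilize, and by Nakayama's lemma they vanish for large $m$. Thus $X\cong T(j)$.

Modulo the radical, $z_\alpha\mapsto y_\gamma-y_{\gamma'}$, where $\gamma,\gamma'$ are the two arrows ending at $s\alpha$. One of them lies in the region of $\alpha$, hence in $U$, so this image is nonzero. Distinct marked arrows have distinct sources, because every vertex has an unmarked outgoing arrow. So $P^2\to P^1$ is injective modulo the radical, and is therefore split injective. Take $P_j=P^0$ and $P_j'=P^1/P^2$.

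The number of arrows that end at $a$ and lie in a region at $j$ is 0 if $a\notin Z_j$, is 1 if $a\in Z_j\setminus\{j\}$, and is 2 if $a=j$. In each case the multiplicity of $[e_aB]$ in $[P^0]-[P^1]+[P^2]$ is $g_{ja}$. ∎

For a finite-dimensional module $X$, let $E_j(X)$ be the cokernel of $\operatorname{Hom}(P_j,X)\to\operatorname{Hom}(P_j',X)$. Then
$$\dim\operatorname{Hom}(T(j),X)-\dim E_j(X)=\sum_a g_{ja}\dim X_a.\tag{5}$$
The functor $E_j$ is right exact. So the modules it kills are closed under quotients and extensions.

For an arrow $\beta$, put $Y_\beta=\operatorname{coker}\rho_\beta$. If $w_a(\beta)=1$, then $D(h\beta,a)=D(a,h\beta)\ge1$ by Lemma 2.2. Hence
$$\dim (Y_\beta)_a=w_a(\beta).\tag{6}$$

**Lemma 4.2.** *We have $\dim\operatorname{Hom}(T(j),Y_\beta)\le w_j(\beta^*)$.*

*Proof.* Write $\beta\colon b\to c$ and $v=s\beta^-=h\beta^*$. We claim that every vertex $a$ in the support of $Y_\beta$ has a path to $v$ that acts nontrivially on $Y_\beta$.

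Follow a path of $w_b$-weight 0 from $a$ to $b$. Suppose $\alpha\ne\beta^-$ is an arrow of this path whose source is in the support. Then (1) reads
$$w_c(\alpha)+\mathbf 1_{\beta^+}(\alpha)=w_{h\alpha}(\beta)-1 .$$
This forces $w_{h\alpha}(\beta)=1$ and $w_c(\alpha)=0$. So $\alpha$ acts as an isomorphism between one-dimensional spaces of $Y_\beta$. Since $b$ is not in the support, the path must eventually use $\beta^-$. The part of the path before this arrow proves the claim.

A morphism $T(j)\to Y_\beta$ is therefore determined by its component at $v$. Lemma 2.2 and (6) show that $Y_\beta$ vanishes at $s\beta^*=h\beta^+$. So this component kills the image of $\beta^*$ in $T(j)_v$. That image has codimension at most $w_j(\beta^*)$, and $\dim(Y_\beta)_v\le1$. ∎

**Proposition 4.3.** *We have $E_j(T)=0$ for all $j$, so $T$ is τ-rigid. Moreover, the matrix $G=(g_{ja})$ satisfies $G^2=1$.*

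*Proof.* By (5), (6) and Lemma 4.2,
$$\sum_a g_{ja}w_a(\beta)\le w_j(\beta^*)-\dim E_j(Y_\beta).$$
Sum this over the four arrows of a crossing cycle. The left sides add up to 1 by (4), and the terms $w_j(\beta^*)$ also add up to 1. Hence, for every $\beta$,
$$E_j(Y_\beta)=0,\qquad \sum_a g_{ja}w_a(\beta)=w_j(\beta^*).\tag{7}$$

Going backwards repeatedly around a crossing cycle through $i$ gives a chain of maps $\rho_\beta$,
$$\cdots\to T(i_2)\to T(i_1)\to T(i).$$
Long composites vanish. So their images form a finite filtration of $T(i)$, and each factor is a quotient of some $Y_\beta$. Thus $E_j(T(i))=0$.

Finally, the four arrows at a vertex $b$, together with their opposites, make up two crossing cycles. Using (4) and (7),
$$\sum_a g_{ja}g_{ab}=\sum_{\beta\text{ at }b}w_j(\beta^*)-1+g_{jb}=\bigl(2-\mu_j(b)\bigr)-1+g_{jb}=\delta_{jb}.\qquad∎$$

## 5. Proof of Theorem A

### Parts (1) and (2)

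Let bars denote $-\otimes_B\bar B$. Since $T$ is faithful over $\bar B$, the module $\bar P_j'$ embeds in some $T^m$. Because $E_j(T)=0$, this embedding factors through $\bar P_j$. So
$$0\to\bar P_j'\to\bar P_j\to T(j)\to0$$
is exact. It follows that $\operatorname{pd}_{\bar B}T\le1$ and $\operatorname{Ext}^1_{\bar B}(T,T)=0$.

Put $C_{ai}=\dim e_a\bar Be_i$. The sequence gives the matrix identity $D=GC$. Since $G^2=1$, we get $C=GD$. By (5) and the symmetry of $D$,
$$\dim\operatorname{Hom}(T(j),T(i))=\sum_a g_{ja}D(a,i)=\dim e_j\bar Be_i .$$
So the injection $\rho$ of Corollary 3.2 is bijective. This proves (2).

The $e_i$ are nonzero in $\bar B$, because $\rho(e_i)\neq0$. They are primitive and pairwise non-conjugate. By (2), the $2n$ modules $T(i)$ are indecomposable and pairwise non-isomorphic. Hence $T$ is τ-tilting over $B$.

A rigid module of projective dimension at most one, with as many non-isomorphic indecomposable summands as there are simple modules, is tilting [ASS, Cor. VI.4.4]. Hence $T$ is tilting over $\bar B$.

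### Part (3)

The second action makes $\operatorname{Hom}_{\bar B}(X,T)$ a right $\bar B$-module. By construction $\Phi(e_i\bar B)=Te_i\cong T(i)$, and this is a perfect complex by (1). By (1) and (2), $\Phi(T(i))\cong e_i\bar B$.

For $X=\bar B$, the evaluation map $X\to\Phi^2X$ sends an element to its first action on $T$, viewed as an endomorphism for the second action. This map is conjugate to $\rho$ under $\theta$, so it is bijective. Evaluation is therefore an isomorphism on all perfect complexes.

### Part (4)

An arrow of a bigon equals a path of length three, so it lies in $J^2$. Since $Q$ has no loops or parallel arrows, it suffices by (2) to prove the following.

**Claim.** *Let $\alpha\colon a\to b$ lie in a region $R$ with at least three sides. Then there is an $i$ such that $\alpha$ acts nontrivially on $T(i)$, while every longer path from $a$ to $b$ acts as zero.*

Choose a segment $v\ne a,b$ of $R$, and let $R_1$ be the other region at $v$. Choose a segment $i\ne v$ of $R_1$, and let $R_2$ be the other region at $i$. By primeness, $R_1$ borders neither $a$ nor $b$, and $R_2\ne R$. Since $R_2$ has the colour of $R$, it too borders neither $a$ nor $b$. So $a,b\notin Z_i$, while $v\in Z_i$.

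The cycle of $R$ has $w_i$-weight 1, and its part from $v$ to $a$ has weight at least $D(i,a)\ge1$. Hence $w_i(\alpha)=0$ and $D(i,a)=D(i,b)=1$. So $\alpha$ acts nontrivially.

Suppose a longer path $p$ from $a$ to $b$ also acts nontrivially. Then $p$ has weight 0 and avoids $Z_i$. By Lemma 2.1 it is simple, so it does not contain $\alpha$.

The closed path $c=p\,p_\alpha$ has weight 1. It contains at most one arrow of each of $R_1$ and $R_2$, so it contains no cycle of weight 0. Hence $c$ is simple. It is not a region cycle.

The disc to the right of $c$ contains the crossing face of $\alpha$. It contains $R$, because $\alpha$ is not on $c$. The vertex $v$ is not on $c$ either, since $p$ avoids $Z_i$ and the inner vertices of $p_\alpha$ do not border $R$. So the disc also contains $R_1$. Now Lemma 2.1 gives $w_i(c)\ge2$, a contradiction. ∎

## 6. Proof of Theorem B

### Part (1)

If $T$ is tilting over $B$, then $B$ embeds in a module of $\operatorname{add}T$, so $\operatorname{Ann}T=0$. The converse is Theorem A(1).

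### Nonzero paths, and part (3)

Call two paths *equivalent* if they are related by a sequence of substitutions $p_\alpha\leftrightarrow q_\alpha$ of subpaths.

**Lemma 6.1.** *Paths chosen from distinct finite equivalence classes are linearly independent in $B$.*

*Proof.* Summing the coefficients of the paths in one finite class is a continuous functional on $\widehat{\Bbbk Q}$. It kills $x(p_\alpha-q_\alpha)y$ for all paths $x,y$. So it kills the closed ideal of relations. ∎

A *run* of a path is a maximal subpath lying in one region. The three arrows of $p_\alpha$ lie in different regions. So a path containing some $p_\alpha$ has a run of length one that is neither its first nor its last run.

Now take a pretzel diagram as in (3). A circle separating two adjacent columns from the other two meets four segments and four regions. Follow these four region cycles from each of the four segments to the next. This gives a closed path $c$ in $Q$.

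The runs of $c$ in the top and bottom regions use two of four arrows. Each of the other two runs uses the corners along one column and omits those along another. So every run has at least two arrows and omits at least two arrows of its region. No power of $c$ therefore contains any $p_\alpha$ or $q_\alpha$. By Lemma 6.1 the powers of $c$ are linearly independent, which proves (3).

### Twists

Consider a twist of $m\ge1$ crossings joined by $m-1$ bigons. Label its segments so that the crossing cycles are
$$y_l\to y_{l+1}\to z_{l+1}\to z_l\to y_l\qquad(0\le l<m).\tag{8}$$
The bigons have segments $y_l,z_l$ for $0<l<m$. The two *side regions* contain the paths $y_0\to\cdots\to y_m$ and $z_m\to\cdots\to z_0$. The two *end regions* contain the arrows $y_m\to z_m$ and $z_0\to y_0$.

Call a region *dominant* if it shares a segment with every region of the opposite colour.

**Proposition 6.2.** *Suppose a twist of $m$ crossings has a dominant side region $R$. Suppose the other side region has at least $m+2$ sides, and neither end region is a bigon. Then $\operatorname{Ann}T\ne0$.*

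*Proof.* Label the twist so that the cycle of $R$ is $\eta q$, with $\eta=(y_0\to\cdots\to y_m)$. Put
$$p=(y_m\to z_m\to\cdots\to z_0\to y_0).$$

*The path $p$ is nonzero in $B$.* Its runs have lengths $1,m,1$, so by the hypotheses it contains no $q_\alpha$. If $m\ge2$, it contains no $p_\alpha$ either, and its class is $\{p\}$. If $m=1$, then $p=p_\eta$ and $q=q_\eta$. No other substitution applies to either path, so the class is $\{p,q\}$. In both cases Lemma 6.1 applies.

*The path $p$ kills every $T(i)$.* This is clear if $p$ meets $Z_i$. Otherwise, neither $R$ nor any bigon of the twist is a region at $i$. The cycle $\eta p$ bounds $m$ crossing faces and $m-1$ bigons, so
$$w_i(\eta p)=1=w_i(\eta q).$$
Thus $p$ and $q$ act in the same way on $T(i)$.

One of the regions at $i$ has the colour opposite to $R$, so it shares a segment with $R$. This segment is none of $y_1,\dots,y_{m-1}$, which border the bigons. So it lies on $q$. Hence $q$ meets $Z_i$ and acts as zero. ∎

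### Part (2) for $r\ge3$

Draw the diagram as the plat closure of $\sigma_2^{a_1}\sigma_1^{-a_2}\sigma_2^{a_3}\cdots$ on four strands. The outer region is dominant. Indeed, the regions of the opposite colour lie between strands 1 and 2 or between strands 3 and 4, and each of them borders it.

The second twist has the outer region as one side region. Its other side region has $a_2+2$ sides. One end region has $a_1+1\ge3$ sides. The other has $a_3+1\ge3$ sides if $r=3$, and $a_3+2\geq 3$ sides if $r>3$. So Proposition 6.2 gives $B\ne\bar B$.

### Part (2) for $r\le2$

Since $[a]$ and $[a-1,1]$ have the same underlying diagram, we may assume that $K$ consists of two twists, each with at least one crossing.

The twists are joined by four segments $b_1,b_2,c_1,c_2$. Apart from the bigons inside the twists, there are four regions $F_{uv}$, with $u,v\in\{1,2\}$. The cycle of $F_{uv}$ consists of a *short arrow* $c_v\to b_u$ and an *arm* $A_{uv}$ from $b_u$ to $c_v$. In the notation (8) for the first twist,
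$$A_{11}=(b_1=y_0\to\cdots\to y_m=c_1),\qquad A_{22}=(b_2=z_m\to\cdots\to z_0=c_2).$$
The arms $A_{12}$ and $A_{21}$ run along the second twist in the same way. Let $Q'$ be the union of these four region cycles.

*Step 1: a spanning set.* Iterating the bigon relations gives
$$(y_l\to z_l)=(y_l\to\cdots\to c_1\to b_2\to\cdots\to z_l)\qquad(0<l\le m),$$
$$(z_l\to y_l)=(z_l\to\cdots\to c_2\to b_1\to\cdots\to y_l)\qquad(0\le l<m).$$
The same holds in the second twist, so $Q'$ generates $B$ topologically.

The relation for the short arrow $c_2\to b_1$ becomes
$$A_{12}=A_{11}\,(c_1\to b_2)\,A_{22}.$$
By symmetry, every arm is a product of two arms and an arrow. So all arms lie in $\bigcap_N J^N=0$.

For $\alpha=(y_l\to y_{l+1})$, the same substitutions turn $p_\alpha$ into a path containing $A_{22}$, so $q_\alpha=0$. By symmetry, $q_\alpha=0$ for every arrow $\alpha$ of $Q'$.

Hence $B$ is spanned by the paths in $Q'$ that contain no such $q_\alpha$. Call these paths *admissible*. An admissible path contains no whole arm, and so has at most one short arrow.

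Between two given vertices there is at most one admissible path with a short arrow, and at most one without. If both existed, the first would contain a whole region cycle, which is not allowed. So $\dim e_aBe_b\le1$ for all $a,b$. It remains to show that every admissible path acts nontrivially on $T$.

*Step 2: faithfulness.* Each $F_{uv}$ is dominant, so its cycle meets $Z_i$ for every $i$. This cycle has $w_i$-weight at most 1, and every vertex lies on one of the four cycles. Hence $D(i,a)\le1$ for all $i,a$.

Deleting the vertices of $F_{11}$ from $Q'$ leaves the cycle of $F_{22}$ with two tails. Since $Z_{y_l}$ contains $z_l$ and all vertices of $F_{11}$, the support of $T(y_l)$ in $Q'$ is a forest. The module $T(y_l)$ is indecomposable, and its spaces have dimension at most one. So every arrow of this forest, and hence every path in it, acts nontrivially.

Up to symmetry, an admissible path is of one of two kinds.

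- It is a proper subpath of $A_{22}$. Then it misses $c_2$ or $b_2$, and lies in the support of $T(y_0)$ or $T(y_m)$ respectively.
- It contains the short arrow $c_2\to b_2$. Since it contains no $q_\alpha$, it avoids the vertices of $F_{11}$ and some $z_l$ with $0<l<m$. So it lies in the support of $T(y_l)$.

Thus $\operatorname{Ann}T=0$, and Theorem B is proved. ∎

## 7. Remarks

1. The cycle with two tails in the last proof is the quiver of [SW]. Their algebra is the quotient of $B$ by the idempotents of the segments of $F_{11}$, and their modules $M(r_i)$ are the $T(y_l)$. By Proposition 4.3, their τ-rigidity statement holds for every prime diagram and every region $R$: the module $\bigoplus_{i\text{ on }R}T(i)$ is τ-rigid over $B/(e_a:a\text{ on }R)$.

2. Theorem B decides when $B=\bar B$ for all standard two-bridge diagrams. I do not know a classification of all prime diagrams with this property.
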